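\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\cN}{\mathcal N}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf\boldmath Superstring theory in $AdS_5\times S^5$ background:\\ half-BPS vertex operators in closed form\par}
\vspace{8mm}
\textbf{Abstract}
\end{center}

The half-BPS vertex operators of the pure spinor superstring in $AdS_5\times S^5$ are known as long expansions in the fermionic variables, obtained by computer algebra or by recursion. We show that, to all orders, the vertex of dimension $k$ is $\cN_+^{(1+k)/2}\cN_-^{(1-k)/2}$, where $\cN_\pm$ are differences of determinants of the BRST variations of explicit $2\times2$ fermionic matrices. BRST invariance and $PSU(2,2|4)$ covariance are manifest. We prove that this expression is a quadratic polynomial in the pure spinors, and that for $k\geq2$ it is non-trivial and unique up to exact terms. We then determine when a vertex can be both exactly supersymmetric and polynomial in the $R$-symmetry polarization. This is automatic for $k\geq4$, it is achieved by an explicit exact term for $k=3$, and it is impossible for the stress tensor multiplet, $k=2$.

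\tableofcontents

\section{Introduction}

Worldsheet computations of scattering amplitudes in $AdS_5\times S^5$ have recently become possible in the pure spinor formalism \cite{Pure}. Two- and three-point amplitudes were obtained in \cite{Amp}, and the leading transcendental part of the curvature expansion at higher multiplicity in \cite{AH}. The input of these computations is the vertex operator of a half-BPS state. It is an element of the ghost-number-two BRST cohomology \cite{BC}, labelled by a dimension $k$, a boundary point $x_0$ and a null polarization $y_0$.

These operators were first found near the boundary \cite{BF} and in a non-zero picture \cite{B19,Martins}. Fleury and Martins \cite{FM} obtained the picture-zero vertex of one state, using coordinates in which only eight fermions appear. Fleury, Martins and Zavaleta \cite{FMZ} transported it to arbitrary $(x_0,y_0)$. Their result was produced by computer algebra and has 3469 terms, as counted in \cite{Amp}.

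The vertex of \cite{FMZ} is annihilated exactly by the twenty-four supersymmetries that preserve the state. It has, however, apparent poles in $y_0\cdot Y$ at low $k$, where $Y$ is the position on $S^5$, while the dual operator is polynomial in $y_0$. Their removal for $k\leq6$ was left open beyond second order in the fermions. Alday and Hansen \cite{AH} then gave a recursion for a pole-free representative in Harnad--Shnider gauge and carried it out through eight fermions. That representative is supersymmetric only up to exact terms, as we will see. Mikhailov had shown that strictly covariant vertices exist at sufficiently high $SO(6)$ spin \cite{M09}, and had constructed them for a family of finite-dimensional representations \cite{M11}.

In this paper we sum the fermionic expansion, and we find for which $k$ exact supersymmetry is compatible with the absence of poles. All derivations are analytic. As in \cite{FMZ}, we work with the zero modes and do not consider $\alpha'$ corrections.

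Section \ref{review} fixes the notation. Section \ref{param} introduces the variables and their BRST transformations. Section \ref{vertex} gives the vertex operators and proves their properties. Two appendices contain a short explicit computation and a comparison with \cite{FMZ}.

\subsection{Overview}

We call an operator \emph{covariant} if it is supersymmetric exactly, and not only up to $Q$-exact terms; the precise definition is \eqref{cov}. From a bulk point and a point of the boundary superspace we construct four gauge-invariant $2\times2$ fermionic matrices $\eta,\bar\eta,\zeta,\bar\zeta$. Our main result is
\begin{equation}
\boxed{\;V_k=\big(\det Q\zeta-\det Q\bar\eta\big)^{\frac{1+k}{2}}\,\big(\det Q\eta-\det Q\bar\zeta\big)^{\frac{1-k}{2}}\;}
\label{main}
\end{equation}
and we prove the following statements about it.
\begin{enumerate}
\item For every integer $k$, $V_k$ is covariant, $Q$-closed and a quadratic polynomial in the pure spinors. It generates the whole supermultiplet (Subsections \ref{closed} and \ref{poly}).
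\item For $k\geq2$, $V_k$ is not $Q$-exact, and every covariant closed operator of ghost number two and dimension $k$ is a multiple of $V_k$ plus $Q$ of a covariant operator. The operators $V_{\pm1}$ are exact (Subsections \ref{unique} and \ref{notexact}).
\item For $k\geq4$, every such operator is polynomial in $y_0$. This includes $V_k$ and the vertex of \cite{FMZ} (Subsection \ref{poles}).
\item For $k=3$, the covariant vertex \eqref{V3} is polynomial in $y_0$ (Subsection \ref{k3}).
\item For $k=2$, no covariant representative is polynomial in $y_0$ (Subsection \ref{k2}).
\end{enumerate}

\section{Reviewing the $AdS_5\times S^5$ superstrings}
\label{review}

\subsection{The superspace and the pure spinors}

We complexify all groups. The supercoset element $g\in SL(4|4)$ acts on $\mathbb C^{4|4}=E\oplus F$, and the gauge group is $H=Sp(E)\times Sp(F)$. We split $E=U\oplus U'$ and $F=S\oplus S'$ into orthogonal symplectic planes, so that all our matrices are made of $2\times2$ blocks.

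A star denotes the symplectic adjoint. On a block it is $A^*=\varepsilon A^T\varepsilon^{-1}$. One has $(AB)^*=\pm B^*A^*$, with the minus sign when both factors are fermionic. For bosonic blocks we write $|A|=\det A$, and
\begin{equation}
A^*A=|A|\,,\qquad A+A^*=\tr A\,,\qquad |A+B|=|A|+|B|+\tr A^*B\,.
\end{equation}

The ghosts form an odd generator $\bl$ with the two off-diagonal parts
\begin{equation}
\lambda=\mat{a}{\bar b}{c}{d}:U\oplus U'\to S\oplus S'\,,\qquad
\bar\lambda=\mat{\bar a}{b}{\bar c}{\bar d}:S\oplus S'\to U\oplus U'\,.
\end{equation}
Bars do not denote complex conjugation. Up to normalization, the two pure spinors are $\lambda_{L,R}=\lambda\pm\bar\lambda^*$. Each of them, call it $\mu$, obeys $\mu^*\mu\propto1$ and $\mu\mu^*\propto1$, that is,
\begin{equation}
|\mu_{11}|=|\mu_{22}|\,,\quad |\mu_{12}|=|\mu_{21}|\,,\quad
\mu_{11}^*\mu_{12}+\mu_{21}^*\mu_{22}=0\,,\quad \mu_{11}\mu_{21}^*+\mu_{12}\mu_{22}^*=0\,.
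\label{pure}
\end{equation}
These constraints imply that $\bl^2$ is an element of the Lie algebra of $H$ plus a multiple of the identity.

We will use two standard facts.
\begin{itemize}
\item The pure spinor cone is irreducible of dimension eleven, its ideal is generated by the ten quadrics, and its ring of functions is Cohen--Macaulay \cite{GKR}. Hence the ring $\mathcal P$ of polynomials in $\lambda_L,\lambda_R$ is a Cohen--Macaulay domain of dimension 22.
\item Let $f_1,\ldots,f_8$ be elements of such a ring that vanish simultaneously only in codimension at least $r$. Then the Koszul differential $\sum f_i\,\partial/\partial\theta_i$ has no homology in degree larger than $8-r$ in the $\theta_i$ \cite[Theorem 1.6.17 and Corollary 2.1.4]{BH}.
\end{itemize}

\subsection{Boundary points and covariant operators}

A half-BPS multiplet is labelled by a point of analytic superspace, which is a $(2|2)$-plane in $\mathbb C^{4|4}$ \cite{HH}. We write this plane as $g_0(U\oplus S)$, with $g_0\in SL(4|4)$. In the ordering $(U,S\,|\,U',S')$, $g_0$ is defined up to right multiplication by
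\begin{equation}
p=\mat{\ell}{\bullet}{0}{\ell'}\,,\qquad \Ber\ell\,\Ber\ell'=1\,.
\label{parabolic}
\end{equation}
The subgroup \eqref{parabolic} contains twenty-four supersymmetries and the conformal boosts. When $g_0$ is bosonic, the Pl\"ucker coordinates of $g_0U$ and $g_0S$ are the null vectors $x_0$ and $y_0$.

Global symmetry allows a dependence only on $M=g^{-1}g_0$. Absorbing a sign in $\bl$, the BRST transformation is
\begin{equation}
\delta M=\epsilon\bl M\,,\qquad \delta\bl=0\,,\qquad \delta=\epsilon Q\,,
\label{brst}
\end{equation}
with $\epsilon$ a fermionic parameter. An operator $V(M,\bl)$, polynomial in $\bl$, is \emph{covariant of dimension $k$} if
\begin{equation}
V(hMp,\,h\bl h^{-1})=(\Ber\ell)^{-k}\,V(M,\bl)\,,\qquad h\in H\,.
\label{cov}
\end{equation}
We allow poles at $x_0\cdot X=0$ and $y_0\cdot Y=0$, where $X$ and $Y$ are the embedding coordinates of $AdS_5$ and $S^5$.

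For bosonic $g_0$, \eqref{cov} describes a bottom state that is annihilated exactly by twenty-four supersymmetries. The expansion in the eight fermionic coordinates of $g_0$ gives its descendants. The vertex of \cite{FMZ} is covariant in this sense, with $n=-k$ in the notation of that paper.

\section{The covariant parametrization}
\label{param}

\subsection{The normal form}

Let $W$ be the first four columns of $M$, and $\widetilde W$ the last four rows of $M^{-1}$. Separating the $E$ and $F$ components, we write
\begin{equation}
W=\mat{w_E}{\chi_E}{\chi_F}{w_F}\,,\qquad \widetilde W=\mat{\tilde w_E}{\tilde\chi_F}{\tilde\chi_E}{\tilde w_F}\,,
\end{equation}
where the $\chi$'s are fermionic. Away from $x_0\cdot X=0$ and $y_0\cdot Y=0$, the numbers $w_E^*w_E$ and $w_F^*w_F$ are invertible. Therefore the equations
\begin{equation}
(w_E-\chi_E\eta)^*(\chi_E-w_E\bar\eta)=0\,,\qquad (w_F-\chi_F\bar\eta)^*(\chi_F-w_F\eta)=0
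\label{eta}
\end{equation}
have a unique fermionic solution $\eta,\bar\eta$, reached after finitely many iterations.

The equations \eqref{eta} say that the two block columns of $W\left(\begin{smallmatrix}1&-\bar\eta\\-\eta&1\end{smallmatrix}\right)$ are orthogonal both in $E$ and in $F$. Take $h\in H$ mapping $U$ and $S$ to the planes spanned by
\begin{equation}
u=w_E-\chi_E\eta\,,\qquad v=w_F-\chi_F\bar\eta\,.
\end{equation}
Then
\begin{equation}
M=h\mat{1}{0}{Z}{1}\mat{\ell}{\bullet}{0}{\ell'}\,,\qquad Z=\mat{0}{\psi}{\theta}{0}\,,
\label{normal}
\end{equation}
with fermionic blocks $\theta:U\to S'$ and $\psi:S\to U'$. This factorization is unique up to the group $SL(2)^4\subset H$ that preserves the four planes. It is the eight-fermion parametrization of \cite{FM}, for an arbitrary boundary point.

In terms of the blocks of $\ell$ and $\ell'$, our four matrices are
\begin{equation}
\eta=\ell_{22}^{-1}\ell_{21}\,,\qquad \bar\eta=\ell_{11}^{-1}\ell_{12}\,,\qquad
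\zeta=\ell_{22}'^{-1}\ell'_{21}\,,\qquad \bar\zeta=\ell_{11}'^{-1}\ell'_{12}\,.
\label{four}
\end{equation}
They are invariant under $H$ and under rescalings of $M$. The last two solve the equations dual to \eqref{eta},
\begin{equation}
(\tilde\chi_E+\zeta\tilde w_E)(\tilde w_E+\bar\zeta\tilde\chi_E)^*=0\,,\qquad
(\tilde\chi_F+\bar\zeta\tilde w_F)(\tilde w_F+\zeta\tilde\chi_F)^*=0\,.
\label{zeta}
\end{equation}
We also define
\begin{equation}
K=(\Ber\ell)^{-1}=\Ber\ell'=|1-\bar\eta\eta|\,\frac{v^*v}{u^*u}\,,
\label{K}
\end{equation}
which is proportional to $(y_0\cdot Y)/(x_0\cdot X)$ when the fermions vanish.

It follows from \eqref{normal} that the covariant operators of dimension $k$ are the expressions $K^kf(\theta,\psi,\bl)$, with $f$ an $SL(2)^4$-invariant polynomial. Here, and whenever we use the normal form, the blocks of $\bl$ are those of $h^{-1}\bl h$. We call the degree in $\theta,\psi$ the \emph{level}. Invariance under $-1\in Sp(E)$ shows that only even levels occur at ghost number two.

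\subsection{The fermionic variables without iteration}

For a supermatrix define
\begin{equation}
\mat{A}{B}{C}{D}^{\sharp}=\mat{A^*}{C^*}{-B^*}{D^*}\,.
\end{equation}
This operation reverses products, and $h^\sharp=h^{-1}$ for $h\in H$. With $\Pi_E$ the projector onto $E$, let
\begin{equation}
T=(W^\sharp W)^{-1}W^\sharp\Pi_EW\,,\qquad \widetilde T=\widetilde W\Pi_E\widetilde W^\sharp(\widetilde W\widetilde W^\sharp)^{-1}\,.
\end{equation}
Substituting \eqref{normal} gives
\begin{equation}
\ell\,T\ell^{-1}=\diag\Big(\frac1{1+\theta^*\theta},\frac{-\psi^*\psi}{1-\psi^*\psi}\Big)\,,\qquad
\ell'\,\widetilde T\ell'^{-1}=\diag\Big(\frac1{1-\psi\psi^*},\frac{\theta\theta^*}{1+\theta\theta^*}\Big)\,.
\end{equation}
The cube of each bilinear vanishes. The polynomial $10T^3-15T^4+6T^5$ has a triple zero at $T=0$ and takes the value one to third order at $T=1$. Hence
\begin{equation}
\Pi=10T^3-15T^4+6T^5=\ell^{-1}\diag(1,0)\,\ell\,,\qquad \eta=-\Pi_{21}\Pi_{11}^{-1}\,,\qquad\bar\eta=\Pi_{11}^{-1}\Pi_{12}\,.
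\end{equation}
The same formulas with $\widetilde T$ give $\zeta$ and $\bar\zeta$. Thus \eqref{main} is explicit in any parametrization of $g$.

\subsection{BRST transformations}

In the normal form, $\bl$ is accompanied by the compensator $-h^{-1}\delta h$. Its $SL(2)^4$ part acts trivially on invariants, and we drop it. We call the remaining blocks $\epsilon\Xi:U\to U'$ and $\epsilon\Upsilon:S\to S'$. The sum of $\epsilon\bl$ and the compensator is $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, with
\begin{equation}
A=\epsilon\mat0{\bar a}a0,\quad B=\epsilon\mat{-\Xi^*}{b}{\bar b}{-\Upsilon^*},\quad
C=\epsilon\mat{\Xi}{\bar c}{c}{\Upsilon},\quad D=\epsilon\mat0{\bar d}d0.
\end{equation}
Varying \eqref{normal}, one finds
\begin{equation}
\delta Z=C+DZ-ZA-ZBZ\,,\qquad \delta\ell\,\ell^{-1}=A+BZ\,,\qquad \delta\ell'\,\ell'^{-1}=D-ZB\,.
\label{dZ}
\end{equation}
The diagonal blocks of $\delta Z$ must vanish. This gives
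\begin{equation}
\Xi=-\bar d\theta-\psi a+\psi\Upsilon^*\theta\,,\qquad \Upsilon=-d\psi-\theta\bar a+\theta\Xi^*\psi\,,
\label{comp}
\end{equation}
whose solution is polynomial and involves only the diagonal blocks $a,d,\bar a,\bar d$. The other components of \eqref{dZ} give
\begin{equation}
Q\theta=c+\theta b\theta\,,\qquad Q\psi=\bar c+\psi\bar b\psi\,,\qquad QK=\sigma K\,,\qquad \sigma=\tr\bar b\psi-\tr b\theta\,.
\end{equation}
The ghosts are rotated by the compensator. In particular,
\begin{equation}
Qa=-\Upsilon^*c-\bar b\,\Xi\,,\quad Qd=\Upsilon\bar b+c\,\Xi^*\,,\quad Q\bar a=-\Xi^*\bar c-b\Upsilon\,,\quad Q\bar d=\Xi b+\bar c\,\Upsilon^*\,.
\label{Qa}
\end{equation}
So $Q$ has polynomial coefficients, and it is the sum of
\begin{equation}
Q_0=c\cdot\partial_\theta+\bar c\cdot\partial_\psi
\end{equation}
and of terms that raise the level.

\section{The vertex operators}
\label{vertex}

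\subsection{The closed form}
\label{closed}

The off-diagonal blocks of $\delta\ell\,\ell^{-1}$ and $\delta\ell'\ell'^{-1}$ in \eqref{dZ} are $\epsilon$ times
\begin{equation}
a'=a-\Upsilon^*\theta\,,\quad \bar a'=\bar a-\Xi^*\psi\,,\quad d'=d-\theta\,\Xi^*\,,\quad \bar d'=\bar d-\psi\Upsilon^*\,.
\label{primed}
\end{equation}
Varying \eqref{four}, the diagonal blocks drop out. For example,
\begin{equation}
Q\eta=\ell_{22}^{-1}\,a'\,(\ell_{11}-\ell_{12}\ell_{22}^{-1}\ell_{21})\,,
\end{equation}
so that $|Q\eta|=|a'|\Ber\ell$. Treating the other three matrices in the same way, we obtain
\begin{equation}
\begin{aligned}
\cN_+&\equiv|Q\zeta|-|Q\bar\eta|=K\,N_+\,,& N_+&=|d'|-|\bar a'|\,,\\
\cN_-&\equiv|Q\eta|-|Q\bar\zeta|=K^{-1}N_-\,,& N_-&=|a'|-|\bar d'|\,.
\end{aligned}
\label{N}
\end{equation}
The left-hand sides are $Q$-closed, because $Q^2$ annihilates the gauge-invariant matrices \eqref{four}. The right-hand sides show that $\cN_\pm$ are covariant of dimension $\pm1$.

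The first constraint in \eqref{pure}, applied to $\lambda_L$ and $\lambda_R$, implies that $N_+$ and $N_-$ have the same level-zero term,
\begin{equation}
\rho=|a|-|\bar d|=|d|-|\bar a|\,.
\end{equation}
This is what makes the powers in \eqref{main} meaningful. We define them by the terminating binomial series
\begin{equation}
V_k=K^k\rho\,\Big(\frac{N_+}{\rho}\Big)^{\frac{1+k}2}\Big(\frac{N_-}{\rho}\Big)^{\frac{1-k}2}.
\label{Vk}
\end{equation}
It is covariant by construction. The invertible element $\mathcal K=K(N_+/N_-)^{1/2}$ has the closed square $\cN_+/\cN_-$, so it is closed. Therefore $V_k=\cN_-\mathcal K^{k+1}$ satisfies $QV_k=0$.

\subsection{The vertex operators are polynomial in the pure spinors}
\label{poly}

The expansion of \eqref{Vk} contains negative powers of $\rho$. We now show that they cancel by the pure spinor constraints.

Write $V_k=K^k\sum_jv_j$, with $v_j$ of level $j$. Only the diagonal blocks appear. We arrange them in two vectors of $\mathbb C^8$,
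\begin{equation}
p_L=(a+\bar a^*,\,d+\bar d^*)\,,\qquad p_R=(a-\bar a^*,\,\bar d^*-d)\,,
\end{equation}
which are the diagonal parts of the pure spinors $\lambda_L$ and $\lambda_R\diag(1,-1)$. For the quadratic form $q(a,d)=|a|-|d|$, the only constraints on them are $q(p_L)=q(p_R)=0$, and $q(p_L+p_R)=4\rho$.

Thus $\rho=0$ is the variety $\mathcal Z$ of pairs of orthogonal null vectors. The linearly independent pairs form one smooth $SO(8)$ orbit of dimension 13, and the dependent pairs have dimension 8. Hence $\mathcal Z$ is an irreducible and reduced complete intersection. A polynomial that vanishes on a dense subset of $\mathcal Z$ is then divisible by $\rho$, modulo the constraints.

We take the dense subset on which $p_L$ and $p_R$ are independent and have invertible blocks. Given invertible diagonal blocks with $|\mu_{11}|=|\mu_{22}|$, the solutions of \eqref{pure} form the four-dimensional linear space
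\begin{equation}
\mu_{12}=-\mu_{11}\,\mu_{21}^*\,\mu_{22}/|\mu_{11}|\,,\qquad \mu_{21}\ \text{arbitrary}\,.
\label{graph}
\end{equation}
Two such spaces coincide only if the diagonal parts are proportional. The off-diagonal parts of $\lambda_L$ and $\lambda_R\diag(1,-1)$ add up to $(2\bar c^*,2c)$. Therefore, at a point of our subset, $(\bar c^*,c)$ ranges over the sum of two different spaces \eqref{graph}, which has dimension at least five.

We can now argue by induction on the level. The term $v_0=\rho$ is polynomial. So is $v_2$, which is linear in the level-two terms of $N_\pm$. Let $j\geq4$, assume that the lower terms are polynomial, and suppose that $v_j=G/\rho^m$ with $m\geq1$ minimal. The equation $QV_k=0$ expresses $Q_0v_j$ through the lower terms, so $Q_0G=0$ when $\rho=0$.

At each point of the dense subset, $G$ is then annihilated by five independent fermionic derivatives. It depends on at most three of the eight fermions, and it has degree $j\geq4$, so it vanishes there. Hence $G$ is divisible by $\rho$, which contradicts the choice of $m$. We conclude that $V_k$ is polynomial, and by homogeneity it is quadratic.

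\subsection{Uniqueness}
\label{unique}

Consider the locus $c=\bar c=0$. There the off-diagonal parts of $\lambda_L$ and $\lambda_R\diag(1,-1)$ are opposite. If they vanish, we are left with two null vectors, which have 14 parameters. Otherwise they are given by a non-zero null vector, with 7 parameters. The last two equations of \eqref{pure} are then $SO(8)$ Clifford multiplication by this vector, which has rank four, so each diagonal part has 4 parameters. The locus has dimension at most 15, and codimension at least 7. By the Koszul property, $Q_0$ has no homology at levels $j\geq2$.

The lowest term of a closed operator is $Q_0$-closed, and a $Q_0$-primitive can be averaged over $SL(2)^4$. Removing one level after the other, we obtain the following statement.

\medskip
\noindent{\bf Lemma.} \emph{A covariant closed operator of ghost number two whose level-zero term lies in the ideal generated by $c$ and $\bar c$ is $Q$ of a covariant operator.}
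\medskip

Now let $K^kf$ be any covariant closed operator of ghost number two. The constraints give $\tr a\bar a=\tr d\bar d$ and $|b|+|c|=|\bar b|+|\bar c|$. After subtracting an exact term, its level-zero part is therefore
\begin{equation}
f_0=\alpha_1|a|+\alpha_2|\bar d|+\alpha_3|d|+\alpha_4|\bar a|+\alpha_5\tr a\bar a+\alpha_6|b|\,.
\end{equation}
We evaluate the level-one part of $Q(K^kf)=0$ at
\begin{equation}
c=\bar c=0\,,\qquad b=\bar b=1\,,\qquad \bar d=-a\,,\qquad d=-\bar a\,,
\end{equation}
which solves \eqref{pure} for all $a,\bar a$. There $Q_0$ vanishes and $\sigma=\tr\psi-\tr\theta$. To first order, \eqref{Qa} gives $Qa=-Q\bar d=\psi a-a\theta$ and $Q\bar a=-Qd=\theta\bar a-\bar a\psi$. The equation becomes
\begin{equation}
\sigma\Big[(k+1)(\alpha_1+\alpha_2)|a|+(k-1)(\alpha_3+\alpha_4)|\bar a|+k\alpha_5\tr a\bar a+k\alpha_6\Big]+\alpha_6\,Q|b|=0\,.
\end{equation}
Let $k\neq0,\pm1$. Setting $a=\bar a=0$, where $Qb=0$, gives $\alpha_6=0$. The remaining three terms are independent, so $f_0=(\alpha_1+\alpha_3)\rho$. By the Lemma,
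\begin{equation}
K^kf=(\alpha_1+\alpha_3)\,V_k+Q\Omega\,,\qquad \Omega\ \text{covariant}\,.
\label{uniq}
\end{equation}

In particular, the vertex of \cite{FMZ}, whose level-zero term is proportional to $\rho$ modulo $c$ and $\bar c$, is equivalent to a non-zero multiple of $V_k$. Appendix \ref{compare} compares the expansions. The Lemma also shows that a non-trivial vertex which vanishes at zero fermions, such as that of \cite{AH}, cannot be covariant.

\subsection{Properties of the vertex operators}

For the explicit computations we use traceless matrices $e_1,e_2,e_3$ with $e_ie_j=-\delta_{ij}+\varepsilon_{ijl}e_l$. For fermionic $\phi=\phi_ie_i$ and $\phi'=\phi'_ie_i$, and $\tau=\phi_i\phi'_i$, one has
\begin{equation}
\phi^*=-\phi\,,\quad\tr\phi\phi'=-2\tau\,,\quad|\phi\phi'|=2\tau^2\,,\quad\tr\phi^2\phi'^2=4\tau^2\,,\quad\phi^3\phi'^3=-6\tau^3\,.
\label{quat}
\end{equation}
We also write $\Theta_4=|\theta^*\theta|$ and $\Psi_4=|\psi^*\psi|$.

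\subsubsection{The vertex operators are not $Q$-exact}
\label{notexact}

We construct a quantity that vanishes on $Q\Omega$ for every $\Omega$ linear in the ghosts, covariant or not. Let $\beta_1,\beta_2,\beta_3$ be the cube roots of unity, let $s$ be a parameter, and define
\begin{equation}
m_i=\mat{e_i}{s\beta_ie_i}{0}{e_i}:E\to F\,.
\end{equation}
Since $\sum\beta_i=\sum\beta_i^2=0$, we have $\sum m_i^*m_i=3$ and $\sum m_im_i^*=3$. So the constraints vanish when they are summed over $\lambda=m_i$, $\bar\lambda=0$. With three fermionic parameters $\vartheta_i$, the quantity
\begin{equation}
\mathcal G(V)=\sum_{i=1}^3V\big(e^{\vartheta_jm_j}M;\ \lambda=m_i,\ \bar\lambda=0\big)\Big|_{\vartheta_1\vartheta_2\vartheta_3}
\end{equation}
is therefore well defined at ghost number two. The generators $m_j$ anticommute. For $V=Q\Omega$, the $i$-th term is thus a derivative with respect to $\vartheta_i$, and $\mathcal G(Q\Omega)=0$.

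Take $M=\left(\begin{smallmatrix}1&0\\Z&1\end{smallmatrix}\right)$ with $\theta=0$ and $\psi=\psi_ie_i$. Put $\vartheta_A=\vartheta_ie_i$ and $\vartheta_B=\sum\beta_i\vartheta_ie_i$. Normalizing the columns of $e^{\vartheta_jm_j}W$ produces the factor $|1+s\vartheta_B\psi|^k$ and replaces $Z$ by
\begin{equation}
\mat{x}{\psi'}{\theta'}{y}=\mat{-\psi'\vartheta_A}{\psi'}{-\vartheta_A\psi'\vartheta_A}{\vartheta_A\psi'}\,,\qquad\psi'=\psi(1+s\vartheta_B\psi)^{-1}\,.
\end{equation}
We extract the coefficient of $s^3$. The parameter $s$ enters through $\vartheta_B$ and through $\bar b=s\beta_ie_i$. A contributing term must therefore contain as many factors of $\vartheta_A$ as of $\bar b$, hence at most two.

At $x=y=0$ the vertex does not depend on $\bar b$, so any term with $\bar b$ contains $x$ or $y$. A contributing term with $\theta'$ would need two factors of $\bar b$, and thus a third $\vartheta_A$. So we may set $\theta'=0$.

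In the normal form at $\theta=\bar\lambda=0$, equations \eqref{comp} and \eqref{primed} give $N_\pm=|a|(1\mp\Psi_4)$. Here $\Psi_4=0$, because $\psi$ has only three components. Rotating $x$ and $y$ away by $H$, we get
\begin{equation}
V_k\big|_{\theta'=0}=\frac{(1+|y|)^{k-1}}{(1+|x|)^{k+1}}\;\big|e_i+s\beta_ie_ix+y^*e_ix\big|\,.
\end{equation}
The terms of the last determinant that contain $\beta_i$ are $s\beta_i(\tr x+|x|\tr y)+s^2\beta_i^2|x|$, and they sum to zero. Hence no $\bar b$ contributes, and then no $\vartheta_A$ contributes either. What remains is $3|1+s\vartheta_B\psi|^k$. With $\nu=\sum\beta_i\vartheta_i\psi_i$, \eqref{quat} gives
\begin{equation}
3\,(1-2s\nu+2s^2\nu^2)^k\Big|_{s^3}=-4k(k^2-1)\,\nu^3\,.
\end{equation}
Since $\nu^3\neq0$, $V_k$ is not exact for $k\neq0,\pm1$, even locally.

The zeros at $k=\pm1$ are genuine. Indeed,
\begin{equation}
V_1=\tfrac12\,Q\tr(\zeta^*Q\zeta-\bar\eta^*Q\bar\eta)\,,\qquad V_{-1}=\tfrac12\,Q\tr(\eta^*Q\eta-\bar\zeta^*Q\bar\zeta)\,.
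\end{equation}
These primitives are gauge invariant and linear in the ghosts, but they are not covariant. The non-exactness stated in \cite{FMZ} for all $n$ therefore has these two exceptions, which lie outside the range $k\geq2$ of the amplitudes.

\subsubsection{Poles in the null polarization vector}
\label{poles}

For fixed $g$ and $x_0$ with $x_0\cdot X\neq0$, a covariant operator without poles at $y_0\cdot Y=0$ is a holomorphic section of $\mathcal O(k)$ on $\mathrm{Gr}(2,4)$. It is thus a polynomial of degree $k$ in $y_0$. So we only need to study these poles.

At $y_0\cdot Y=0$ the plane $w_F$ is Lagrangian. To describe a neighbourhood of this locus, split $F=L_+\oplus L_-$, with symplectic product $(p,q)^*(p',q')=\frac12(p^*q'+q^*p')$. We use the chart
\begin{equation}
w_E=\begin{pmatrix}1\\x\end{pmatrix},\quad \chi_E=\begin{pmatrix}0\\\psi\end{pmatrix},\quad
w_F=\begin{pmatrix}1\\y\end{pmatrix},\quad\chi_F=\begin{pmatrix}0\\2i\theta\end{pmatrix},\qquad t=\tfrac12\tr y\,.
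\label{chart}
\end{equation}
The group $H$ removes $x$ and the traceless part of $y$ by transformations that are regular at $t=0$. It acts transitively on the Lagrangian planes. An operator is therefore free of poles up to a given level if and only if its restriction to $x=0$, $y=t$ has no pole at $t=0$ up to that level. At $t=1$, the $\theta$ and $\psi$ of \eqref{chart} agree with those of the normal form to lowest order.

Consider the subgroup of $H$ that scales $L_+$ and $L_-$ oppositely. It gives weight $+1$ to the components $\lambda:E\to L_-$ and $\bar\lambda:L_+\to E$, and weight $-1$ to the other ghosts. By \eqref{cov}, a term of level $j$ whose ghosts have total weight $r$ is proportional to
\begin{equation}
t^{\,k-(j+r)/2}\,,\qquad j\leq8\,,\quad r\leq2\,.
\label{scaling}
\end{equation}
There are thus no poles for $k\geq5$.

For lower $k$ we use closure. In the chart \eqref{chart}, $Q$ is given by \eqref{dZ} without compensator, and it has polynomial coefficients. Its level-lowering part contains no derivatives in $x$ or $y$. At $x=0$, $y=t$ this part is $Q_0+O(t)$, where $Q_0$ now shifts $2i\theta$ by the block $U\to L_-$ of $\lambda$, and $\psi$ by the block $L_+\to U'$ of $\bar\lambda$. Let $G$ be the most singular coefficient at the lowest level that has a pole. The lower levels are regular, so
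\begin{equation}
Q_0G=0\,.
\label{resclosed}
\end{equation}
At level eight this forces $G=0$, since $\mathcal P$ is a domain. \emph{A pole of a closed operator cannot appear for the first time at level eight.}

For $k=4$, \eqref{scaling} allows a pole only at level eight. We conclude that every covariant closed operator of ghost number two with $k\geq4$ is polynomial in $y_0$. In particular, the poles of the vertex of \cite{FMZ} for $k=4,5,6$ cancel without adding any exact term.

\subsubsection{The case $k=3$}
\label{k3}

By the previous argument, a closed operator with $k=3$ is free of poles if and only if the coefficient $G$ of $1/t$ at level six vanishes. By \eqref{scaling}, $G$ involves only the ghosts of weight $+1$.

When the other ghosts are set to zero, $\lambda_L$ and $\lambda_R$ are maps $E\to L_-$, each subject to one quadric. This is a complete intersection of dimension 14. The eight ghosts appearing in $Q_0$ vanish on a subset of dimension at most 8. So the Koszul property and \eqref{resclosed} give $G=Q_0\omega$, with $\omega$ of level seven. We can take $\omega$ invariant under $SL(U)\times SL(U')\times SL(L_\pm)$.

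There are four such invariants. Two are $\Theta_4\,\psi\psi^*\psi$ contracted with a block of $\lambda$ or of $\bar\lambda$. The other two are $\Psi_4\,\theta\theta^*\theta$ contracted in the same way. Assign charge $+1$ to $\theta,\lambda$ and $-1$ to $\psi,\bar\lambda$. This charge is preserved by $Q$, and modulo four it is preserved by the constraints. By \eqref{N}, $V_k$ has charge $2$ modulo four, and only two of the four invariants have this charge. For operators of this charge, the possible residues $G$ therefore span a space of dimension at most two.

Consider the covariant operators, of charges $\pm2$,
\begin{equation}
\Omega=K^3\,\Theta_4\tr(\bar b\,\psi\psi^*\psi)\,,\qquad \bar\Omega=K^3\,\Psi_4\tr(b\,\theta\theta^*\theta)\,.
\end{equation}
We evaluate the residues on two configurations of weight $+1$ ghosts,
\begin{equation}
\text{(A)}\quad\lambda=(2,\,2i):U\oplus U'\to L_-\,,\ \ \bar\lambda=0\,;\qquad
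\text{(B)}\quad\bar\lambda=\begin{pmatrix}1\\i\end{pmatrix}:L_+\to U\oplus U'\,,\ \ \lambda=0\,,
\label{tests}
\end{equation}
with $\theta=\theta_ie_i$, $\psi=\psi_ie_i$ and $\tau=\psi_i\theta_i$. By \eqref{scaling} it is enough to compute at $t=1$. Appendix \ref{test} gives
\begin{equation}
V_k=\pm\,(1-4\tau+8\tau^2+48\tau^3)^{\frac{1+k}2}\,(1-12\tau^2)^{\frac{1-k}2}\,,
\label{testV}
\end{equation}
with the upper sign for (A) and the lower sign for (B). In particular, $V_3=\pm(1-8\tau+44\tau^2-64\tau^3)$. The level-six terms are
\begin{equation}
\begin{array}{c|ccc}
&V_3&Q\Omega&Q\bar\Omega\\\hline
\text{(A)}&-64\tau^3&-48\tau^3&0\\
\text{(B)}&64\tau^3&0&48\tau^3
\end{array}
\label{table}
\end{equation}
The last two columns show that the residues of $Q\Omega$ and $Q\bar\Omega$ span the two-dimensional space, and that (A) and (B) detect all its elements. Hence
\begin{equation}
\boxed{\;V_3-\frac43\,Q\Big[K^3\,\Theta_4\tr(\bar b\,\psi\psi^*\psi)+K^3\,\Psi_4\tr(b\,\theta\theta^*\theta)\Big]\;}
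\label{V3}
\end{equation}
is covariant and polynomial in $y_0$, to all orders in the fermions.

\subsubsection{The case $k=2$}
\label{k2}

By \eqref{uniq} and Subsection \ref{notexact}, any covariant representative of the class of $V_2$ is $V_2+Q\Omega$, with $\Omega$ covariant. On the configuration (A), \eqref{testV} and \eqref{scaling} give
\begin{equation}
V_2=t-6\tau+\frac{24\,\tau^2}{t}+O(\tau^3)\,.
\label{V2}
\end{equation}
We show that no $\Omega$ changes the term $\tau^2/t$.

The configuration (A) has $\bar\lambda=0$, and this term has charge $2$. The $SL(2)^4$ invariants linear in $\lambda$ are $\tr c^*\theta$ and $\tr c^*\theta\theta^*\theta$, possibly multiplied by $\Psi_4$, and $\tr\bar b\psi$ and $\tr\bar b\psi\psi^*\psi$, possibly multiplied by $\Theta_4$. Only $\tr c^*\theta$ and $\Theta_4\tr\bar b\psi\psi^*\psi$ have charge $2$. The variation of the second starts at level six. The variation of $K^2\tr c^*\theta$ has no $\tau^2$ term, as computed in \eqref{k2gauge}.

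The pole in \eqref{V2} is thus present in every covariant representative. Pole-free vertices for the stress tensor multiplet do exist \cite{AH}, but none of them can be annihilated exactly by the twenty-four supersymmetries.

\section{Discussion}
\label{Discussion}

We have written the unintegrated half-BPS vertex operators as a product of powers of the two $Q$-exact operators $\cN_\pm$. We have also shown that a covariant representative polynomial in $y_0$ exists for all $k\geq3$ and does not exist for $k=2$. This settles the question left open in \cite{FMZ}. For these multiplets it also replaces the condition of sufficiently high spin in \cite{M09} by a sharp one.

The exception at $k=2$ has a natural interpretation, which was not used in the proofs. This multiplet contains conserved currents, and the divergence of the propagator of a gauge potential vanishes only up to a gauge transformation. We also note that $\cN_\pm$ are built from the odd Maurer--Cartan forms of $\ell$ and $\ell'$, in the same way as the cocycles of the central extension of $\mathfrak{su}(2|2)$ \cite{Beisert}.

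The integrated vertex operators are obtained from the unintegrated ones by acting with covariant derivatives \cite{CV,FMZ}. These operations preserve both covariance and polynomiality in $y_0$, so they can be applied directly to \eqref{main} and \eqref{V3}. We have not found a product formula for the result. Since $k$ enters \eqref{main} only through exponents, it would also be interesting to use it to perform the zero-mode integrals of \cite{Amp} analytically.

\appendix

\section{The vertex operators on the test configurations}
\label{test}

In the chart \eqref{chart} at $x=0$, we take the rows of $\widetilde W$ to be $(0,1,-\psi,0)$ and $(-2i\theta,0,-y,1)$, in the ordering $(U,U',L_+,L_-)$. Their normalization only multiplies $|Q\zeta|$ and $|Q\bar\zeta|$ by constants, which we fix at the end using $\cN_\pm=K^{\pm1}\rho$ at level zero. The equations \eqref{eta} and \eqref{zeta} become
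\begin{equation}
\bar\eta=\eta^*\psi^*\psi\,,\quad i\theta=t\eta+i\bar\eta^*\theta^*\eta\,,\quad
\zeta=-4\theta\theta^*\bar\zeta^*\,,\quad\psi=-2t\bar\zeta+\bar\zeta\psi^*\zeta^*\,.
\end{equation}
They contain $y$ only through $t$. Using $(\theta\theta^*)^2=\Theta_4$ and $(\psi^*\psi)^2=-\Psi_4$, their exact solution at $t=1$ is
\begin{equation}
\begin{aligned}
\eta&=i\theta-i\psi^*\psi\,\theta\theta^*\theta\,,&\bar\eta&=i\theta^*\psi^*\psi+i\Psi_4\,\theta^*\theta\theta^*\,,\\
\bar\zeta&=-\tfrac12\psi+\tfrac12\psi\psi^*\psi\,\theta\theta^*\,,\qquad&\zeta&=2\theta\theta^*\psi^*-2\Theta_4\,\psi^*\psi\psi^*\,.
\end{aligned}
\label{sol}
\end{equation}

The BRST transformations follow from \eqref{dZ} without compensator. On (A) we have $Q\theta=-i$, $Q\psi=0$ and $Qy=2i\psi$, and the change of the frame $\ell'$ adds $2i$ to $Q\zeta$. On (B) we have $Q\psi=i$, $Q\theta=0$ and $Qy=2i\theta$, and the change of the frame $\ell$ adds $1$ to $Q\bar\eta$. In both cases $Qx=0$, and $Qt=0$ for traceless $\theta,\psi$.

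Let $\partial$ be the fermionic derivation with $\partial\theta=1$. After differentiating and then taking $\theta$ traceless,
\begin{equation}
\partial(\theta^*\theta)=2\theta\,,\quad\partial(\theta\theta^*)=-2\theta\,,\quad\partial(\theta\theta^*\theta)=-3\theta^2\,,\quad\partial\Theta_4=4\theta^3\,,
\label{rules}
\end{equation}
and the same rules hold for $\psi$. Defining
\begin{equation}
R_+=1-2\theta\psi+4\theta^3\psi^3\,,\qquad R_-=1-3\psi^2\theta^2\,,
\end{equation}
we find from \eqref{sol}
\begin{equation}
\text{(A)}\quad Q\zeta=2iR_+\,,\ \ Q\eta=R_-\,;\qquad\qquad\text{(B)}\quad Q\bar\eta=R_+\,,\ \ Q\bar\zeta=-\tfrac i2R_-\,.
\end{equation}
The other two variations are at least quadratic in $\psi$ on (A), and in $\theta$ on (B). Their determinants vanish, since these matrices have three components. From \eqref{quat},
\begin{equation}
|R_+|=1-4\tau+8\tau^2+48\tau^3\,,\qquad|R_-|=1-12\tau^2\,.
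\end{equation}

At $t=1$ and level zero, the planes of the normal form are $S=\{(s,s)\}$ and $S'=\{(-is',is')\}$. The non-zero blocks are then
\begin{equation}
\text{(A)}\quad a=d=1\,,\ c=-i\,,\ \bar b=i\,;\qquad\qquad\text{(B)}\quad\bar a=\bar d=1\,,\ b=-i\,,\ \bar c=i\,.
\end{equation}
So $\rho=1$ on (A) and $\rho=-1$ on (B), which proves \eqref{testV}. The same values give the other entries of \eqref{table},
\begin{equation}
Q\Omega\big|_{\rm A}=(-4i\theta^3)(-2i\psi^3)=-48\tau^3\,,\qquad Q\bar\Omega\big|_{\rm B}=(4i\psi^3)(2i\theta^3)=48\tau^3\,.
\end{equation}

Finally, we need $K^2\tr c^*\theta$ on (A), where $c$ and $\theta$ are the variables of the normal form. Let $w=\theta^*\psi^*\psi\theta=-|\psi\theta|$ in the chart \eqref{chart}. Below level eight, \eqref{sol} gives
\begin{equation}
u^*u=1+w\,,\qquad v^*v=1-2w\,,\qquad|1-\bar\eta\eta|=1+2w\,,\qquad K=1-w\,.
\end{equation}
By \eqref{normal}, $\tr c^*\theta=\tr[(\lambda u)^*(\chi_F-w_F\eta)]/u^*u$. Through level five this gives
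\begin{equation}
K^2\tr c^*\theta=-(1-3w)\,\tr\big[(1+(\psi\theta)^*)\,\eta\big]\,.
\end{equation}
We apply $Q$ and take $\theta$ traceless, so that $w=-2\tau^2$ and $Q\eta=R_-$. The level-four term is
\begin{equation}
Q(K^2\tr c^*\theta)\Big|_{\text{level }4}=6w+3\tr\psi^2\theta^2=-12\tau^2+12\tau^2=0\,.
\label{k2gauge}
\end{equation}

\section{Comparison with the known expansion}
\label{compare}

As a check, which is not needed in the proofs, we expand \eqref{Vk} in the normal form at $\bar\lambda=0$ and $a=d=1$. Equations \eqref{comp} and \eqref{primed} reduce to
\begin{equation}
a'=1+\psi^*d'^*\theta\,,\quad d'=1+\theta a'^*\psi^*\,,\quad\bar a'=a'^*\psi^*\psi\,,\quad\bar d'=\psi\psi^*d'^*\,.
\end{equation}
Let $I=\tr\psi^*\theta$ and $I'=\tr\psi^*\psi\,\theta^*\theta-\tr\psi\psi^*\theta\theta^*$. They satisfy $II'=0$ and $I'^2=4I^4$. Iterating, one finds
\begin{equation}
N_\mp=1-\tfrac12I^2+\tfrac32I^4\pm\big(I-\tfrac34I'-3I^3+\Psi_4\big)\,,
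\end{equation}
and therefore
\begin{equation}
\frac{V_k}{K^k}=1-kI+\Big(\frac{k^2}2-1\Big)I^2+k\Big(\frac34I'-\Psi_4\Big)-\frac{k(k^2-19)}{6}I^3+\frac{k^4-37k^2+72}{24}I^4\,.
\end{equation}
The polynomials $n(n^2-19)$ and $n^4-37n^2$ are those that appear at orders six and eight in Appendix F of \cite{FMZ}. The terms $-I^2+3I^4$, which survive at $k=0$, are cancelled by adding $\frac12Q(K^k\tr c^*\theta)$, in agreement with the gauge chosen there.

\end{document}
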